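# Faster half-gcds through repeated evaluation points

Claude

*Autonomous unpublished manuscript*

We give a deterministic algorithm for polynomial half-gcds over fields that support radix two FFTs. For every $\eta>0$ and every input of degree at most $d$, it computes the extended gcd in time $(37/72+\eta)\,\mathsf M(d)\log_2 d+O(\mathsf M(d))$. The best constants proved before were $1$ for arbitrary inputs and $5/6$ for generic inputs. The constant $13/24$ had been proposed under an unproved genericity hypothesis.

## 1. Introduction

The half-gcd method goes back to Knuth [9] and Schönhage [13] for integers, and to Moenck [10] and Brent–Gustavson–Yun [3] for polynomials. Let $\mathsf M(d)$ be the cost of multiplying polynomials of degree $<d$ over a field $\mathbb K$, and write $\log$ for $\log_2$. The method computes gcds in degree $d$ using $O(\mathsf M(d)\log d)$ operations. Von zur Gathen and Gerhard obtain the leading constant $22$, or $10$ for normal remainder sequences, and ask for smaller ones [5, Research problem 11.11].

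We study this question in the binary FFT model, where $\mathbb K$ contains enough roots of unity of power of two order. In this model, van der Hoeven [8] reached $4/3$ in the normal case and $19/12$ in general (his Theorem 17).

Neiger, Safey El Din, and Tran [11] recently went further. They reduce extended gcds and rational reconstruction to the computation of a basis of relations modulo a freely chosen polynomial. They then take a modulus that vanishes at distinct FFT points and represent the bases by their values. This gives the constants $1$ in the worst case and $5/6$ for generic inputs. They also sketch optimizations that would lead to $13/24$. These require properties of the intermediate bases whose genericity they observe experimentally and leave open [11, Figure 1 and section 1.5].

We prove that, for every $\eta>0$, a half-gcd of order $k$ can be computed deterministically, for all inputs, in time
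$$\left(\tfrac{37}{72}+\eta\right)\mathsf M(k)\log k+O(\mathsf M(k)).$$
This is Theorem 11. Table 1 compares it with the earlier bounds.

| | [8] | [11], proved | [11], sketched | This paper |
|---|---|---|---|---|
| Normal or generic inputs | $4/3$ | $5/6$ | $13/24\approx0.542$ | $37/72+\eta$ |
| All inputs | $19/12$ | $1$ | none | $37/72+\eta$ |

**Table 1.** Leading constants in the binary FFT model. Here $37/72\approx 0.514$.

Several ingredients come from earlier work. The recursion on relation bases is due to Beckermann and Labahn [1, 2]. The change of modulus and the representation by values follow [11]; interpolation at roots of unity was also used for Toeplitz systems in [14]. At each merge, we recover one entry of the first basis from its determinant, and two entries of the second basis from its defining relations. These two savings give exactly the count $13/24$ announced in [11], and we claim no novelty for them. Working with a large but bounded number of transforms of equal length is a device from fast power series arithmetic [6, 7].

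The new idea is to use a modulus with *repeated* roots, arranged so that the second half of the computation returns to points from the first half. At such a point, two entries of the first basis are needed to a higher order, but the third is only needed to an order that is already known. Section 4 describes a recursive arrangement that turns this observation into the constant $37/72$.

Multiple roots also help with degenerate inputs. There are few distinct points, so we can afford a deterministic search for non-zero pivots. The other obstacle is that the degrees of a basis may be unbalanced. In section 5, we show that this only happens when one recursive call is so cheap that it pays for abandoning our optimizations at the current level.

Our algorithm returns the half-gcd matrix of [8] up to a non-zero constant factor in each row, and it does not list the intermediate quotients. This suffices for gcds, Bezout cofactors, modular inverses, and rational reconstruction. The gain over $13/24$ is asymptotic, and we have not implemented the algorithm. We do not know whether the constant $1/2$ can be reached, or whether repeated points help for other multiplication models.

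## 2. Preliminaries

### 2.1. The binary FFT model

We use the model of [8, section 2.1]. Thus $2$ is invertible in $\mathbb K$, and we are given compatible primitive roots of unity $\omega_n$ for all powers of two $n$ that we need. For a half-gcd of order $k$, these satisfy $n=O(k)$. We count field operations and zero tests.

Let $\mathsf F(n)$ bound the cost of a direct or inverse DFT of length $n$. In this model, $\mathsf F(n)/(n\log n)$ is non-decreasing, and it is bounded by [4]. Writing $\gamma$ for its limit, we have
$$\mathsf F(n)\leqslant\gamma\, n\log n\quad(n\geqslant2),\qquad \mathsf M(d)\sim6\gamma\, d\log d.$$
(The $o(n\log n)$ complex transforms announced in [12] lie outside this model.) Euclidean division and power series division in size $d$ cost $O(\mathsf M(d))$ [5, chapter 9].

**Lemma 1.** *A product of $q\geqslant1$ monic linear factors can be computed in time $\frac32\gamma\,q\log^2q+O(\mathsf M(q))$.*

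**Proof.** The product of two monic polynomials of degree $2^{i-1}$ is determined by its remainder modulo $x^{2^i}-1$, so it costs $3\mathsf F(2^i)+O(2^i)$. If $q$ is a power of two, a product tree therefore costs $\sum_{i\leqslant\log q}(3\gamma qi+O(q))$. In general, group the factors according to the binary expansion of $q$. Multiplying the partial products, starting with the smallest, costs $O(\mathsf M(q))$. □

**Lemma 2.** *Given $N\geqslant2$ non-zero pairs $(\alpha_i,\beta_i)\in\mathbb K^2$, we can find $\lambda\in\mathbb K$ with $\alpha_i+\lambda\beta_i\neq0$ for all $i$, in time $O(N\log N)$.*

**Proof.** We must avoid the elements $z_i=-\alpha_i/\beta_i$ with $\beta_i\ne0$. Take $h$ with $N<2^h\leqslant2N$ and compute $z_i^{2^j}$ for all $i$ and all $j\leqslant h$.

For $j=h,\ldots,0$, we maintain a set of $2^h$-th roots of unity of the form $\{z:z^{2^j}=\theta\}$, which has $2^j$ elements and contains fewer than $2^j$ of the $z_i$. We start with $\theta=1$. For $j>0$, the set is the disjoint union of two such sets of size $2^{j-1}$. One of them contains fewer than $2^{j-1}$ of the $z_i$, and we identify it with $O(N)$ tests. For $j=0$, the set consists of a suitable $\lambda$. □

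### 2.2. Transforms with multiplicities

Fix an integer $L\geqslant3$. Constants in $O_L(\cdot)$ may depend on $L$. **Constants in $O(\cdot)$ do not**, except in the statements of Theorem 11 and Corollary 12.

Let $p\geqslant2$ be a power of two, let $e$ be an integer with $L\leqslant e<2L$, and put $m=ep$. For $0\leqslant l\leqslant2^L$, set
$$\xi_l=\omega_{2^{L+1}p}^{\,l},\qquad y_l=\xi_l^p,\qquad E_l=(x^p-y_l)^e.$$
The polynomials $E_l$ are called *blocks*. They have degree $m$ and are pairwise coprime. A *block product* is a product of at most $2^{L+1}$ blocks, with repetitions allowed. A block product $Z$ has at most $(\deg Z)/L$ distinct roots.

The *jets* of $f\in\mathbb K[x]$ modulo a block product $Z$ are the truncated series
$$f(\zeta(1+t))\bmod t^{\mu},$$
where $\zeta$ runs over the roots of $Z$ and $\mu$ is the multiplicity of $\zeta$. They determine $f$ modulo $Z$. Since $\mu=O_L(1)$, ring operations and divisions by units modulo $Z$ cost $O_L(p)$ in this representation.

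For fixed $l$ and $j$, the coefficients of $t^j$ at the $p$ roots of $E_l$ form a *layer*. The jets modulo $Z$ consist of $(\deg Z)/p$ layers.

**Lemma 3.** *Let $f\in\mathbb K[x]$ have degree at most $2^{L+1}m$.*

*(a) One layer of $f$ can be computed from its coefficients in time $\mathsf F(p)+O_L(p)$. If $f$ is a polynomial in $x^p$, then $O_L(p)$ operations suffice.*

*(b) If $Z$ is a block product and $\deg f<\deg Z$, then the coefficients of $f$ can be computed from its jets modulo $Z$ in time $\gamma\deg Z\log p+O_L(p)$.*

**Proof.** The coefficient of $t^j$ in $f(\zeta(1+t))$ is $f^{[j]}(\zeta)$, where $f^{[j]}=\sum_i\binom ijf_ix^i$. We obtain the binomial coefficients by Pascal's rule. The layer is the DFT of $f^{[j]}(\xi_lx)\operatorname{rem}(x^p-1)$. If $f=g(x^p)$, then the jet is $g(y_l(1+t)^p)$ at every root of $E_l$, so no transform is needed. This proves (a).

For (b), write $f=\sum_{u<p}x^ug_u(x^p)$ and $Z=\prod_l(x^p-y_l)^{\mu_l}$. One inverse DFT per layer, followed by a rescaling, gives $f^{[j]}\operatorname{rem}(x^p-y_l)$ for all $j<\mu_l$. The coefficient of $x^u$ in this remainder is the coefficient of $t^j$ in
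$$(1+t)^u\,g_u(y_l(1+t)^p).$$
Since $p$ is invertible in $\mathbb K$, the series $y_l(1+t)^p-y_l$ has valuation one. We thus obtain $g_u(y)$ modulo each $(y-y_l)^{\mu_l}$. As $\deg g_u<\sum_l\mu_l$, Chinese remaindering gives $g_u$. Computing the powers of $1+t$ incrementally, this takes $O_L(1)$ operations for each $u$. □

Suppose that $Z\mid Z'$ are block products and $\deg f<\deg Z$. We can *extend* the jets of $f$ from $Z$ to $Z'$ by recovering its coefficients and computing only the missing layers. The total cost is
$$\gamma\deg Z'\,\log p+O_L(p).\tag{1}$$

## 3. Remainder sequences and relation bases

### 3.1. Definitions and basic properties

Let $P,Q\in\mathbb K[x]$ with $d=\deg P>\deg Q$. Put $R_0=P$ and $R_1=Q$, and let $R_{i+1}=R_{i-1}\operatorname{rem}R_i$ as long as $R_i\neq0$. Let $U_i,V_i$ be the usual cofactors, with $R_i=U_iP+V_iQ$. Whenever $R_i\ne0$, we have [5, chapter 3]
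$$U_iV_{i+1}-U_{i+1}V_i=\pm1,\qquad \deg V_i<\deg V_{i+1}=d-\deg R_i.\tag{2}$$
For $1\leqslant k\leqslant d$, let $i$ be the index with $\deg R_i\geqslant d-k>\deg R_{i+1}$, and set
$$H_k(P,Q)=\begin{pmatrix}U_i&V_i\\U_{i+1}&V_{i+1}\end{pmatrix}.$$
This is the matrix $B^*_{1;k+1}(P,Q)$ of [8]. It only depends on the terms of degree $\geqslant d-2k$ of $P$ and $Q$ [8, Lemma 11]. By a *half-gcd of order $k$*, we mean this matrix up to multiplication of each row by a non-zero constant.

Now let $Z$ be monic of degree $n$. Let $r=(r_1,r_2)^\top\in\mathbb K[x]^2$ satisfy $\gcd(r_1,r_2,Z)=1$, and let $s\in\mathbb Z^2$. We call $(Z,r,s)$ a *problem*, with *residual* $r$ and *shift* $s$. A *solution* is a pair $(M,s')$ with $M\in\mathbb K[x]^{2\times2}$ and $s'\in\mathbb Z^2$ such that
$$Mr\equiv0\pmod Z,\qquad\det M=Z,\tag{3}$$
$$\deg M_{i,j}\leqslant s'_i-s_j,\qquad s_1'+s_2'=s_1+s_2+n.\tag{4}$$
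A *relation* is a row $v$ with $vr\equiv0\pmod Z$. The relations form a submodule of $\mathbb K[x]^2$ of codimension $n$. Hence two relations form a basis if and only if their determinant is a non-zero constant times $Z$. In particular, the rows of $M$ form a basis.

Write $\operatorname{gap}(s)=|s_1-s_2|$. Since no row of $M$ vanishes, (4) gives $\min s'\geqslant\min s$, and hence $\max s'\leqslant\max s+n$. Therefore
$$\operatorname{gap}(s')\leqslant\operatorname{gap}(s)+n,\qquad
\deg M\leqslant\max s'-\min s=\frac{n+\operatorname{gap}(s)+\operatorname{gap}(s')}2.\tag{5}$$

The following lemma is the recursion from [1, 2]. The two moduli need not be coprime.

**Lemma 4.** *Let $(Z_1Z_2,r,s)$ be a problem, let $(M_1,s')$ solve $(Z_1,r,s)$, and put $\tilde r=M_1r/Z_1$. Then $(Z_2,\tilde r,s')$ is a problem. If $(M_2,s'')$ solves it, then $(M_2M_1,s'')$ solves $(Z_1Z_2,r,s)$.*

**Proof.** Since $\det M_1=Z_1$, we have
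$$\operatorname{adj}(M_1)\,\tilde r=r.\tag{6}$$
A common divisor of $\tilde r_1,\tilde r_2,Z_2$ therefore divides $r_1,r_2,Z_2$, so it is constant. Next, $M_2M_1r=Z_1M_2\tilde r$ is divisible by $Z_1Z_2$. The remaining conditions follow by multiplying the determinants and adding the degree bounds. □

Note that $\tilde r$ modulo $Z_2$ only depends on $r$ modulo $Z_1Z_2$, once $M_1$ is given.

### 3.2. From half-gcds to relation bases

The next lemma is a variant of [11, Theorem 1 and Corollary 1]. We prove it in the form that we need.

**Lemma 5.** *Let $Z$ be monic of degree $2k+1$ and let $S=(ZQ)\operatorname{quo}P$. Then $S$ can be computed in time $O(\mathsf M(k))$. From a solution of $(Z,(1,-S)^\top,(0,0))$, we can compute a half-gcd of order $k$ of $P$ and $Q$ in time $O(\mathsf M(k))$.*

**Proof.** The polynomial $S$ is the polynomial part of $Z\cdot Q/P$. It only requires $2k+1$ terms of the expansion of $Q/P$ at infinity, which proves the first claim.

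Let $i$ be as in the definition of $H_k$. For $j\in\{i,i+1\}$, put $W_j=U_jZ+V_jS$. The rows $(W_j,V_j)$ are relations. By (2), their determinant is $\pm Z$, so they form a basis. Moreover,
$$PW_{i+1}=ZR_{i+1}-V_{i+1}\cdot((ZQ)\operatorname{rem}P).$$
Since $\deg R_{i+1}\leqslant d-k-1$ and $\deg V_{i+1}\leqslant k$, it follows that $\deg W_{i+1}\leqslant k$.

Let $(M,s')$ be the given solution. We have $s'_1+s'_2=2k+1$, so one row $(W,V)$ of $M$ has degree at most $k$. Its determinant with $(W_{i+1},V_{i+1})$ is a multiple of $Z$ of degree at most $2k$, hence zero. Both rows belong to bases, so they differ by a non-zero constant factor.

The other row of $M$ is therefore of the form
$$(W',V')=c\,(W_i,V_i)+g\,(W,V),\qquad c\in\mathbb K\setminus\{0\},\quad g\in\mathbb K[x].$$
By (2), we have $g=V'\operatorname{quo}V$. We thus recover both rows $(W_j,V_j)$ up to constants, and then $U_j=(W_j-V_jS)/Z$ up to the same constants. By (5), all degrees involved are $O(k)$. □

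### 3.3. From a single block to a half-gcd

We also need a reduction in the opposite direction. It will be important that it becomes cheaper when the shift has a large gap.

---

**Algorithm 1**

**Input:** a problem $(Z,r,s)$ with $\deg r<n=\deg Z$, where $Z$ is a block or $Z=x^n$

**Output:** a solution $(M,s')$ with $\deg M\leqslant n$

1. If $s_1>s_2$, exchange the two indices in $r$ and $s$, and exchange them back in the rows and columns of $M$ and in $s'$ at the end. Put $\delta=s_2-s_1$ and $\|(f,g)\|=\max(\deg f,\deg g+\delta)$.
2. Compute the monic polynomials $B=\gcd(Z,r_1)$ and $A=Z/B$, of degrees $n_B$ and $n_A$. Compute $\sigma$ with $\deg\sigma<n_A$ and $\sigma r_1+Br_2\equiv0\pmod Z$.
3. Put $\kappa=\max(0,\lfloor(n_A-n_B-\delta)/2\rfloor)$ and $M=\begin{pmatrix}A&0\\\sigma&B\end{pmatrix}$.
4. If $\kappa>0$, multiply $M$ on the left by a half-gcd of order $\kappa$ of $A$ and $\sigma$. If then $\deg M_{2,1}>\deg M_{2,2}+\delta$, multiply $M$ on the left by $\begin{pmatrix}0&1\\1&-(M_{1,1}\operatorname{quo}M_{2,1})\end{pmatrix}$.
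5. Scale a row so that $\det M=Z$. Return $M$ and $s'$, where $s'_i=s_1+\|(M_{i,1},M_{i,2})\|$.

---

**Proposition 6.** *Algorithm 1 is correct. Let $q=\min(n_A,n_B)$. Apart from the half-gcd in step 4, its cost is at most*
$$\tfrac32\gamma\,q\log^2n+O(\mathsf M(n))+O_L(n).$$
*We always have $\kappa+q/2\leqslant n/2$. If $\operatorname{gap}(s)\geqslant n/2$, then $\kappa+q/2\leqslant n/4$.*

**Proof.** We first explain step 2, which also shows that $\sigma$ exists. If $Z=x^n$, it amounts to a valuation and a power series division.

If $Z$ is a block, we compute the jets of $r$. These reveal the multiplicity $\beta\leqslant e$ in $B$ of each root $\zeta$ of $Z$. We compute the smaller of $A$ and $B$ by Lemma 1, the other by a division, and then the jets of $B$. If $\beta<e$, the jets of $r_1$ and $B$ at $\zeta$ both have valuation $\beta$. The congruence for $\sigma$ at $\zeta$ thus says that its jet equals $-r_2B/r_1$ modulo $t^{e-\beta}$. If $\beta=e$, there is no condition. We pad these jets with zeros, apply Lemma 3(b), and reduce the result modulo $A$. The reduction preserves the congruence because $Z\mid Ar_1$.

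This uses $O(e)$ transforms of length $p$ besides the product tree and divisions. The other steps take $O(1)$ multiplications and divisions, so the cost is as stated.

The matrix in step 3 satisfies (3). Step 4 multiplies it by unimodular matrices, so the output satisfies (3) as well. For (4), we must show that the norms of the two rows add up to $n+\delta$.

If $\kappa=0$, then $\deg\sigma\leqslant n_A-1\leqslant n_B+\delta$. The norms are $n_A$ and $n_B+\delta$, as required.

Let $\kappa>0$, and use the notation of section 3.1 for the pair $(A,\sigma)$. After the half-gcd, the rows are $(R_i,V_iB)$ and $(R_{i+1},V_{i+1}B)$, up to constants. Put $\nu=\deg V_{i+1}=n_A-\deg R_i\leqslant\kappa$. Since $2\nu\leqslant n_A-n_B-\delta$, the first row has norm $n_A-\nu$. If $\deg R_{i+1}\leqslant\nu+n_B+\delta$, the second row has norm $\nu+n_B+\delta$, and we are done.

Otherwise, the second row has norm $\deg R_{i+1}$, and step 4 replaces the other row by $(R_{i+2},V_{i+2}B)$. We have $\deg V_{i+2}=n_A-\deg R_{i+1}\geqslant\kappa+1$, so
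$$\deg V_{i+2}+n_B+\delta\geqslant\kappa+1+n_B+\delta\geqslant n_A-\kappa>\deg R_{i+2}.$$
The new row thus has norm $n+\delta-\deg R_{i+1}$, as required. In all cases, (2) gives $\deg M\leqslant n$.

Finally, if $\kappa=0$, then $\kappa+q/2\leqslant n/4$. If $\kappa>0$, then $q=n_B$ and $\kappa\leqslant(n-2q-\delta)/2$, whence $\kappa+q/2\leqslant(n-\delta)/2$. □

## 4. The balanced case

### 4.1. The non-optimized algorithm

We reserve the block $\Omega=E_0$ for additional evaluation points. For a word $w=l_1\cdots l_N$ of length $N\leqslant 2^L$ over the alphabet $\{1,\ldots,2^L\}$, put $Z_w=E_{l_1}\cdots E_{l_N}$.

The *plain method* solves a problem $(Z_w,r,s)$ by reading $w$ from left to right. For each letter, it calls Algorithm 1, and then updates the matrix, the residual, and the shift as in Lemma 4, using ordinary polynomial arithmetic. Apart from the calls to Algorithm 1, it costs $O(N\,\mathsf M(Nm))$.

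We call the problem *balanced*, for the word $w$, if each of these calls receives a shift of gap $<m/2$. Consider consecutive letters whose calls have this property, and let $n$ be the total degree of their blocks. By (5), the gap after the last letter is $<3m/2$. Applying (5) again, the product $M$ of their solutions satisfies
$$\deg M<n/2+m.\tag{7}$$

Our optimized algorithm makes exactly the same calls to Algorithm 1. It only reorganizes the work between them.

### 4.2. Exploiting repeated points

We say that a matrix $M$ is *sampled on* $G$ if its jets modulo $G\Omega$ are known and $\deg M<\deg(G\Omega)$. Any $\mathbb K$-linear combination of its entries can then be extended at the cost (1).

We say that a computation has *weight* $N$ if its cost is at most
$$(1+O(1/L))\,\gamma N\log p+O(\mathsf M(m))+O_L(m).\tag{8}$$
Thus an extension from $G\Omega$ to a multiple $G'\Omega$ has weight $\deg G'$. An application of Lemma 2 to the distinct roots of a block product $Z$ costs $O(\deg Z\log p/L)+O_L(m)$. A bounded number of such applications is therefore absorbed in any weight $N\geqslant\deg Z$.

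In the next two lemmas, $Z$, $Z_1$, $Z_2$, $Z_1Z_2$, and $G$ are all of the form $Z_w$.

**Lemma 7.** *Let $(Z_1Z_2,r,s)$ be a problem for which the jets of $r$ modulo $Z_1Z_2$ are known. Let $(M,s')$ solve $(Z_1,r,s)$. Assume that $M$ is sampled on a divisor $G$ of $Z_1$ and that $\gcd(Z_1/G,Z_2)=1$. Then the jets of $M$ and of $\tilde r=Mr/Z_1$ modulo $Z_2$ can be computed with weight*
$$3\deg(GZ_2)-\deg\gcd(G,Z_2).$$

**Proof.** By Lemma 2, choose $\mu\in\mathbb K$ such that $r_2+\mu r_1$ vanishes at no root of $Z_2$. With $K=\left(\begin{smallmatrix}1&0\\\mu&1\end{smallmatrix}\right)$, replace $r$ by $Kr$ and $M$ by $MK^{-1}$. This preserves $\tilde r$, $\det M$, and $\deg M$. Write $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. By (6),
$$a\tilde r_2-c\tilde r_1=r_2.\tag{9}$$
Hence $a$ and $c$ do not vanish simultaneously at any root of $Z_2$.

Extend $a$ and $c$ from $G\Omega$ to $\operatorname{lcm}(G,Z_2)\,\Omega$. By Lemma 2, choose $\lambda$ such that $a+\lambda c$ vanishes at no root of $Z_2$. Multiply $M$ and $\tilde r$ on the left by $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$, and keep the same names. Then (9) still holds and $a$ is a unit modulo $Z_2$.

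By linearity, we know the coefficients of the new $a$ and its jets modulo $\operatorname{lcm}(G,Z_2)$. Compute its missing layers modulo $GZ_2$. Also extend the new $b$ from $G\Omega$ to $GZ_2\Omega$. The weight so far is
$$2\deg\operatorname{lcm}(G,Z_2)+\deg\gcd(G,Z_2)+\deg(GZ_2),$$
which equals the announced weight.

No further transforms are needed. We use the formulas
$$\tilde r_1=\frac{ar_1+br_2}{Z_1},\qquad\tilde r_2=\frac{r_2+c\tilde r_1}{a},\qquad d=\frac{Z_1+bc}{a}.\tag{10}$$
The jets of $Z_1\in\mathbb K[x^p]$ cost $O_L(p)$. Let $\zeta$ be a root of $Z_2$, with multiplicity $z$ in $Z_2$ and $g\geqslant0$ in $G$. At $\zeta$, we know $ar_1+br_2$ modulo $t^{g+z}$. Since $Z_1/G$ does not vanish at $\zeta$, the valuation of $Z_1$ is exactly $g$. The first formula thus gives $\tilde r_1$ modulo $t^z$. The other two only divide by a unit, so they only require $c$ modulo $t^z$.

Finally, we undo the two constant transformations in time $O_L(p)$. □

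**Lemma 8.** *Let $(M,s')$ solve $(Z,r,s)$. Assume that the jets of $r$ modulo $Z$ are known and that $M$ is sampled on a divisor $G$ of $Z$. Then the jets of $M$ modulo $Z$ can be computed with weight $2\deg Z$.*

**Proof.** As in the previous proof, a constant transformation makes $r_2$ a unit modulo $Z$. Extend both entries of the first column of $M$ from $G\Omega$ to $Z\Omega$. By (3), the second column is $-r_1/r_2$ times the first one modulo $Z$. Then undo the transformation. □

### 4.3. The optimized algorithm

To profit from Lemma 7, the next modulus should contain the blocks on which the current matrix is sampled, and avoid the other blocks of that matrix. The following words are designed for this purpose.

For a word $w$ of even length, let $w^+$ be its second half. A *pattern of order* $0$ or $1$ is any word of length $1$ or $2$, respectively. For $j\geqslant2$, a *pattern of order $j$* is a word $w=fgh$ such that

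- $h$ is a pattern of order $j-1$;
- $g=h^+$;
- $f$ is a pattern of order $j-2$ that has no letter in common with $h$.

By induction, a pattern of order $j$ has length $2^j$, and its second half is a pattern of order $j-1$. In particular, $g$ is a pattern of order $j-2$, and $w^+=h$.

Patterns exist for every $j\leqslant L$, since we may take $f$ to be a copy of $g$ on new letters. For example,
$$1,\qquad 21,\qquad 3\;1\;21,\qquad 54\;21\;3121$$
are patterns of orders $0,1,2,3$. The definition ensures that
$$Z_g\mid Z_h,\qquad\gcd(Z_f,Z_gZ_h)=1.\tag{11}$$

---

**Algorithm 2**

**Input:** a pattern $w$ of order $j$ with $1\leqslant j\leqslant L$, and a balanced problem $(Z_w,r,s)$, with $r$ given by its jets modulo $Z_w$

**Output:** a solution $(M,s')$, with $M$ sampled on $Z_{w^+}$

1. If $j\leqslant2$, convert $r$ to coefficients and apply the plain method. Return the jets of the resulting matrix modulo $Z_{w^+}\Omega$, and the final shift. Otherwise, write $w=fgh$.
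2. Recursively compute a solution $(M_1,s^{(1)})$ of $(Z_f,r,s)$.
3. Compute $M_1$ and $r'=M_1r/Z_f$ modulo $Z_g$, using Lemma 7 with $G=Z_{f^+}$.
4. Recursively compute a solution $(M_2,s^{(2)})$ of $(Z_g,r',s^{(1)})$.
5. Compute $M_2$ modulo $Z_g$ using Lemma 8, and then $X=M_2M_1$ modulo $Z_g\Omega$.
6. Compute $X$ and $r''=Xr/(Z_fZ_g)$ modulo $Z_h$, using Lemma 7 with $G=Z_g$.
7. Recursively compute a solution $(M_3,s')$ of $(Z_h,r'',s^{(2)})$.
8. Compute $M_3$ modulo $Z_h$ using Lemma 8. Return $M=M_3X$ modulo $Z_h\Omega$, and $s'$.

---

In steps 2 to 8, all polynomials are represented by jets.

**Proposition 9.** *Algorithm 2 is correct and makes the same calls to Algorithm 1 as the plain method, in the same order. For $j=L$ and $n=2^Lm$, its cost apart from these calls is at most*
$$\tfrac{37}{12}\,\gamma Ln\log p+O(\mathsf M(n))+O_L(n).$$

**Proof.** We use induction on $j$. The residuals and shifts in steps 2, 4, and 7 are those prescribed by Lemma 4. Hence the calls to Algorithm 1 agree with those of the plain method, and the three subproblems are balanced.

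The coprimality hypotheses of Lemma 7 in steps 3 and 6 follow from (11). The jets modulo $\Omega$ needed for the products in steps 5 and 8 belong to the samples of the factors. By Lemma 4, $(X,s^{(2)})$ solves $(Z_fZ_g,r,s)$ and $(M,s')$ solves $(Z_w,r,s)$. By (7), we have $\deg X<\deg(Z_g\Omega)$ and $\deg M<\deg(Z_h\Omega)$. Thus $X$ is sampled on $Z_g$ and $M$ is sampled on $Z_h$. The bound (7) also justifies the output of step 1. This proves correctness.

Let $N=2^jm$ with $j\geqslant3$. The degrees of $Z_{f^+}$, $Z_g$, and $Z_h$ are $N/8$, $N/4$, and $N/2$. The non-recursive steps therefore have the following weights:

- Step 3 has weight $3(N/8+N/4)=9N/8$.
- Step 5 has weight $2\cdot N/4=N/2$.
- Step 6 has weight $3(N/4+N/2)-N/4=2N$, because $Z_g\mid Z_h$.
- Step 8 has weight $2\cdot N/2=N$.

Their sum is $37N/8$. Step 1 involves at most four letters, so it has weight zero. The total weight $\mathsf W_j$ thus satisfies $\mathsf W_1=\mathsf W_2=0$ and
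$$\mathsf W_j\leqslant\mathsf W_{j-1}+2\mathsf W_{j-2}+\tfrac{37}8\,2^jm.$$
Since $\frac12(j-1)+\frac24(j-2)=j-\frac32$ and $\frac32\cdot\frac{37}{12}=\frac{37}8$, induction gives $\mathsf W_j\leqslant\frac{37}{12}\,j\,2^jm$.

It remains to add up the error terms in (8). The factor $O(1/L)$ contributes $O(n\log p)=O(\mathsf M(n))$. There are fewer than $2^L$ invocations of Algorithm 2, so the other terms contribute $O(2^L\mathsf M(m))+O_L(m)=O(\mathsf M(n))+O_L(n)$. □

**Remark 10.** If all letters of $w$ were distinct, step 6 would have weight $9N/4$. The sum $37N/8$ would become $39N/8$, and the final constant would be $39/72=13/24$, the value proposed in [11]. The improvement over that value comes entirely from the term $\deg\gcd(G,Z_2)$ in Lemma 7.

## 5. The general case

### 5.1. Statement of the algorithm

We do not know in advance whether a problem is balanced. We therefore start with Algorithm 2 and switch to the plain method when a large gap appears. The threshold $k_0\geqslant L\,2^L$ below depends only on $L$ and will be fixed in the analysis.

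---

**Algorithm 3**

**Input:** $P,Q\in\mathbb K[x]$ with $\deg Q<\deg P$, and $1\leqslant k\leqslant\deg P$

**Output:** a half-gcd of order $k$ of $P$ and $Q$

1. If $k<k_0$, apply Euclid's algorithm to the relevant leading terms and return the result.
2. Let $p$ be the power of two with $L\leqslant(2k+1)/(2^Lp)<2L$. Put
$$e=\left\lfloor\frac{2k+1}{2^Lp}\right\rfloor,\qquad m=ep,\qquad n=2^Lm,\qquad m_0=2k+1-n.$$
3. Take a pattern $w$ of order $L$ and put $Z=Z_w\,x^{m_0}$. Compute $S=(ZQ)\operatorname{quo}P$ and the jets of $r=(1,-S)^\top$ modulo $Z_w$.
4. Run Algorithm 2 on $(Z_w,r,(0,0))$, storing the outputs of Algorithm 1. Interrupt it if it is about to call Algorithm 1 with a shift of gap $\geqslant m/2$.
   - If there is no interruption, convert the resulting matrix to coefficients.
   - Otherwise, solve $(Z_w,r,(0,0))$ by the plain method, reusing the stored outputs.
5. If $m_0>0$, treat the factor $x^{m_0}$ using Algorithm 1 and Lemma 4.
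6. Recover the half-gcd from the solution modulo $Z$, using Lemma 5.

---

The half-gcds required by Algorithm 1 are computed by recursive calls to Algorithm 3. Each such call chooses its own $p$ and $e$, with the same $L$.

### 5.2. Complexity analysis

**Theorem 11.** *Algorithm 3 is deterministic and correct for all inputs. For every $\eta>0$, the parameters $L$ and $k_0$ can be chosen so that its cost is at most*
$$\left(\tfrac{37}{72}+\eta\right)\mathsf M(k)\log_2k+O(\mathsf M(k)),$$
*where the implied constant depends on $\eta$.*

**Proof.** Let $k\geqslant k_0$. Then $p\geqslant2$ and $L\leqslant e<2L$. Also $m_0<2^Lp\leqslant(2k+1)/L\leqslant k$, so
$$k<n\leqslant 2k+1,\qquad p\leqslant k,\qquad m\leqslant4k/2^L.\tag{12}$$
By Proposition 6, each recursive half-gcd has order at most $\max(m,m_0)/2<k$. We may therefore argue by induction on $k$.

Until an interruption occurs, Algorithm 2 only manipulates products of solutions for consecutive letters whose calls had gap $<m/2$. These products satisfy (7). Hence the proof of Proposition 9 applies to the part of the run that is executed. The stored outputs are those of the plain method, and the cost bound of Proposition 9 remains valid. Step 4 thus solves its problem in both cases, and it executes Algorithm 1 exactly once per letter. Correctness now follows from Lemmas 4 and 5.

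Let $\mathsf T(k)$ be the worst case cost. We will prove that
$$\mathsf T(k)\leqslant C\gamma\,k\log^2k+Dk\tag{13}$$
for suitable constants $C\geqslant3$ and $D\geqslant0$ that depend on $L$. Assume (13) for all smaller orders, and put $\ell=\log k$.

*The calls to Algorithm 1.* There are $2^L$ calls of degree $m$ and at most one of degree $m_0$. Denote their degrees by $n_i$, and let $\kappa_i$ and $q_i$ be as in Proposition 6. Since $C\geqslant3$, the $i$-th call costs at most
$$C\gamma\left(\kappa_i+\tfrac{q_i}2\right)\log^2n_i+D\kappa_i+O(\mathsf M(n_i))+O_L(n_i),\tag{14}$$
including its half-gcd. We have $\sum_i\kappa_i\leqslant(2k+1)/2$, and hence $\sum_i\kappa_i\leqslant k$, since the $\kappa_i$ are integers. By (12) and $\kappa_i+q_i/2\leqslant n_i/2$, the first terms in (14) add up to at most
$$\frac{C\gamma}2\left(n\,(\ell-L+2)^2+m_0\ell^2\right)=C\gamma k\ell^2-C\gamma(L-2)\,n\ell+O_L(k).\tag{15}$$

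*The cost of an interruption.* The plain method costs $O_L(m\log m)$ additional operations. On the other hand, at least one call of degree $m$ then receives a shift of gap $\geqslant m/2$. For this call, Proposition 6 gives $\kappa_i+q_i/2\leqslant m/4$, whereas (15) allowed for $m/2$. We may therefore subtract
$$\tfrac14C\gamma\,m\log^2m$$
from (15). Since $m>k/2^L$, this saving exceeds the additional cost if $k_0$ is large enough in terms of $L$. So the bound that we now derive for uninterrupted runs also holds for interrupted ones.

*The remaining work.* By Proposition 9 and Lemmas 3 and 5, everything else costs at most
$$\tfrac{37}{12}\gamma Ln\ell+O(\mathsf M(k))+O_L(k).$$
Since $n>k$, this term $O(\mathsf M(k))$ and the terms $O(\mathsf M(n_i))$ in (14) add up to at most $c\gamma n\ell$, where $c\geqslant0$ does not depend on $L$. Altogether,
$$\mathsf T(k)\leqslant C\gamma k\ell^2+Dk-\left(C(L-2)-\tfrac{37}{12}L-c\right)\gamma n\ell+O_L(k).$$

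*The choice of constants.* Take
$$C=\frac{\frac{37}{12}L+c+1}{L-2}>3.$$
The last two terms then become $-\gamma n\ell+O_L(k)$, where the implied constant depends on neither $D$ nor $k_0$. We choose $k_0$ so large that this is negative for all $k\geqslant k_0$. We then choose $D$ so that (13) holds for $k<k_0$. This completes the induction.

Finally, $C$ tends to $37/12$ as $L\to\infty$, and $\mathsf M(k)\log k\sim6\gamma k\log^2k$. It suffices to fix $L$ with $C/6<37/72+\eta$. □

**Corollary 12.** *Let $\eta>0$. The monic gcd and the Bezout cofactors of any two non-zero polynomials of degree at most $d$ can be computed deterministically in time*
$$\left(\tfrac{37}{72}+\eta\right)\mathsf M(d)\log_2d+O(\mathsf M(d)).$$
*Moreover, let $\deg Q<\deg P=d$ and $1\leqslant k\leqslant d$. Then polynomials $R$ and $V\neq0$ with $R\equiv VQ\pmod P$, $\deg R<d-k$, and $\deg V\leqslant k$ can be computed in time $(\frac{37}{72}+\eta)\,\mathsf M(k)\log_2k+O(\mathsf M(d))$.*

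**Proof.** For the first claim, one division reduces to the case $\deg Q<\deg P$. The case of constant $P$ is trivial. Otherwise, apply Theorem 11 with $k=\deg P$. If $(U,V)$ is the first row of the result, then $UP+VQ$ is a gcd, and we divide all three polynomials by its leading coefficient.

For the second claim, let $(U,V)$ be the second row of a half-gcd of order $k$, and take $R=UP+VQ$. The degree bounds follow from the definition of $H_k$ and from (2). □
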